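# The Trotter error as a rectangle-rule error: a short proof of the Favard-space convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Galke, van Luijk and Salzmann proved fractional convergence rates for the Trotter product formula on Favard spaces and deduced the rate $n^{-1/4+\varepsilon}$ for molecules. We give a short elementary proof of their theorem under a weaker hypothesis. We compare the one-step error with the error of the rectangle rule for the function $g(\tau)=Le^{\tau(A+L)}x$. This comparison also gives the molecular bound with $\varepsilon=0$, with a constant $O(N^{15/4})$ for $N$ particles in place of the known $O(N^{9/2})$.

## 1. Results and previous work

### The theorem

Let $A$ and $L$ generate strongly continuous contraction semigroups on a Banach space $X$. Write $D=D(A)$ and, for $s>0$,
$$J_s=(I-sA)^{-1},\qquad Q_s=J_s-I=sAJ_s .$$
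The $J_s$ are contractions. They commute with each other and with $A$, and tend strongly to $I$ as $s\to0$. Define
$$\|y\|_\theta=\max\Big\{\|y\|,\ \sup_{0<s\le1}s^{-\theta}\|Q_sy\|\Big\}\qquad(0\le\theta\le1),$$
$$\|y\|_\theta=\max\big\{\|y\|,\ \|Ay\|_{\theta-1}\big\}\qquad(1<\theta<2,\ y\in D).$$
The *Favard space* $F_\theta$ is the Banach space of vectors for which this norm is finite. Since $Q_{1/\lambda}=A(\lambda-A)^{-1}$, this is the definition in [1], with an equivalent norm.

Throughout, $t>0$, $n\in\mathbb N$ and $h=t/n$.

**Theorem 1.** *Let $0<\alpha<\min\{1,\gamma\}$ and $\max\{0,\gamma-1\}<\beta\le\gamma<2$. Suppose that $F_\alpha\subseteq D(L)$ and $LF_\gamma\subseteq F_\beta$. Then there is a constant $C$ such that, for all $t$, $n$ and $x\in F_\gamma$,*
$$\big\|(e^{hL}e^{hA})^nx-e^{t(A+L)}x\big\|\le C\,\frac{t^{1+\delta}}{n^\delta}\,\|x\|_\gamma,\qquad \delta=\min\{1,\beta,\gamma-\alpha\}.$$

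This contains the main theorem of Becker, Galke, van Luijk and Salzmann [1, Theorem 2.8], which requires in addition that $\beta>1$ when $\gamma>1$. The wider range of $\beta$ appears in [1] only for self-adjoint or skew-adjoint $A$ on a Hilbert space.

### Molecules

The principal application in [1] is to the Hamiltonian
$$H=H_0+\sum_{j<k}\frac{e_{jk}}{|x_j-x_k|},\qquad H_0=-\sum_{j=1}^N\frac{\Delta_{x_j}}{2m_j},$$
on $L^2(\mathbb R^{3N})$, where $e_{jk}\in\mathbb R$ and $0<m_1\le\dots\le m_N$. For arbitrary $\vartheta_{jk}\in[0,1]$, put
$$W=\sum_{j<k}\frac{\vartheta_{jk}e_{jk}}{|x_j-x_k|},\qquad K=H-W,\qquad \Lambda=\Big(8\sum_j m_j\Big(\sum_{k>j}|e_{jk}|\Big)^2\Big)^{1/2}.$$

**Theorem 2.** *There is an absolute constant $C$ such that, for all $\psi\in H^2(\mathbb R^{3N})$,*
$$\big\|(e^{-ihW}e^{-ihK})^n\psi-e^{-itH}\psi\big\|\le C\,t\,h^{1/4}\,\Lambda^{1/2}\big(\|H_0\psi\|+\Lambda^2\|\psi\|\big).$$

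For bounded masses and couplings, $\Lambda=O(N^{3/2})$. The bound is then $O(N^{15/4}\,t\,h^{1/4}\|\psi\|_{H^2})$.

### Previous work

The only earlier proof of the Favard-space theorem that I know is the one in [1]. It combines three lemmas:

- a formula for the error in terms of $[L,e^{sA}]$;
- an estimate for $e^{sA}-I$ between Favard spaces;
- a perturbation lemma for Favard spaces, applied on $X$ or on the graph space $D(A)$.

It also imports from interpolation theory the equivalence of two descriptions of $F_\theta$ and a density theorem.

For Coulomb potentials, Burgarth et al. [2] found the rate $n^{-1/4}$ on the hydrogen $s$-states. The rate $n^{-1/4+\varepsilon}$ for molecules on $H^2$ is [1, Theorem 2.24]. Its proof uses the Favard-space theorem, fractional Sobolev spaces and a vector-valued Brezis–Mironescu inequality.

Fang, Wu and Soffer [3] proved the bound $CN^{9/2}th^{1/4}\|\psi\|_{H^2}$ for equal masses and $K=H_0$. They use the same commutator formula, a smooth cutoff depending on the step size, and second derivatives of the cut-off potential. Fang and Wu [4] treated Strang splitting and showed that the one-step exponent $5/4$ is sharp.

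### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. As in [1] and [3], one-step errors are summed along the exact solution. They are then estimated directly from the definition of $\|\cdot\|_\theta$. We do not need the Favard spaces of $A+L$, semigroups on graph spaces, or any theorem of interpolation theory.

The proof of Theorem 2 does not use Theorem 1. It needs only $L^2$, $H^1$, $H^2$ and one derivative of $1/(|x|+r)$.

To my knowledge, three by-products are also new: the range $\beta>\gamma-1$ on Banach spaces, the power $N^{15/4}$, and the optimal fixed-time exponent $\min\{1,\beta\}$ (Section 5). The second part of [1], on energy-limited dynamics, is independent of these theorems and is discussed in the appendix.

Besides basic semigroup calculus and the closed graph theorem, Theorem 1 uses one quoted result, which is needed to define $e^{t(A+L)}$:

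> **[5, Theorem III.2.7].** If $A$ generates a contraction semigroup, and $L$ is dissipative and $A$-bounded with $A$-bound less than $1$, then $A+L$ with domain $D(A)$ generates a contraction semigroup.

Constants hidden in $\lesssim$ never depend on vectors, on times, or on $n$.

## 2. The rectangle rule

In this section, assume only that $L$ is $A$-bounded with bound less than $1$. Put
$$Z=A+L,\qquad U_\tau=e^{\tau Z},\qquad S=e^{hL}e^{hA}.$$
For $x\in D$, let $u(\tau)=U_\tau x$ and $g(\tau)=Lu(\tau)$, so that $u'=Au+g$. The graph norms of $A$ and $Z$ are equivalent, so $g$ is bounded and continuous. Define
$$\omega=\sup\|e^{sY}g(\tau)-g(\tau)\|,\qquad \eta=\sup\|g(\tau+s)-g(\tau)\|,$$
where the suprema run over $\tau\ge0$, $0\le s\le h$ and $Y\in\{A,L\}$.

**Lemma 3.** *For every $\tau\ge0$,*
$$\Big\|Su(\tau)-u(\tau+h)-\int_0^h\big(g(\tau+h)-g(\tau+s)\big)\,ds\Big\|\le3h\omega. \tag{1}$$
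*Consequently $\|S^nx-U_tx\|\le t(3\omega+\eta)$.*

*Proof.* Variation of constants gives
$$e^{hA}u(\tau)=u(\tau+h)-\int_0^he^{(h-s)A}g(\tau+s)\,ds.$$
Apply $e^{hL}$, and use $e^{hL}y-y=\int_0^he^{sL}Ly\,ds$ with $y=u(\tau+h)$:
$$Su(\tau)-u(\tau+h)=\int_0^h\Big(e^{sL}g(\tau+h)-e^{hL}e^{(h-s)A}g(\tau+s)\Big)ds.$$
Deleting the three semigroup factors, from right to left, changes the integrand by at most $\omega$ each time. This proves (1). Since $S$ is a contraction,
$$\|S^nx-u(t)\|\le\sum_{j=0}^{n-1}\|Su(jh)-u(jh+h)\|\le nh(3\omega+\eta).\qquad\square$$

Viewing splitting errors as quadrature errors is an established idea; see Jahnke and Lubich [6] and Neidhardt, Stephan and Zagrebnov [7].

## 3. Proof of Theorem 1

**The norms.** The following facts are read off from the definition:

- $\|y\|\le\|y\|_0\le2\|y\|$, and $\|y\|_1=\max\{\|y\|,\|Ay\|\}$ for $y\in D$.
- $\|y\|_\theta$ is nondecreasing in $\theta$, and $\|J_sy\|_\theta\le\|y\|_\theta$.
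- As a supremum of exponential functions of $\theta$, the norm is log-convex on $[0,1]$:
$$\|y\|_{(1-p)\theta+p\theta'}\le\|y\|_\theta^{1-p}\,\|y\|_{\theta'}^{p}\qquad(\theta,\theta',p\in[0,1]). \tag{2}$$

**Reductions.** Replace $\alpha$ by $\max\{\alpha,\gamma-1\}$ and $\beta$ by $\min\{\beta,1\}$. This preserves the hypotheses and the value of $\delta$, which is now $\min\{\beta,\gamma-\alpha\}$.

Since $J_sx\in D$, $J_sx\to x$ and $\|J_sx\|_\gamma\le\|x\|_\gamma$, we may assume that $x\in D$. Normalize $\|x\|_\gamma=1$.

As $L$ is closed, the closed graph theorem gives
$$\|Ly\|\lesssim\|y\|_\alpha,\qquad\|Ly\|_\beta\lesssim\|y\|_\gamma. \tag{3}$$
By (2), $\|Ly\|\lesssim\|y\|^{1-\alpha}\|y\|_1^\alpha$ on $D$. So $L$ has $A$-bound $0$, and Section 2 applies. Equivalence of the graph norms gives $\|U_\tau y\|_1\lesssim\|y\|_1$ on $D$.

**Step 1: two basic bounds.** For $0\le\theta\le1$ and $Y\in\{A,L,Z\}$, we claim that
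$$\|(e^{sY}-I)y\|\lesssim s^\theta\|y\|_\theta,\qquad\|U_\tau y\|_\theta\lesssim\|y\|_\theta. \tag{4}$$
Let $B$ be $e^{sY}-I$ or $Q_sU_\tau$. In both cases $\|B\|\le2$, and $\|Bz\|\lesssim s\|z\|_1$ for $z\in D$. For $s\le1$, the decomposition $y=J_sy-Q_sy$ therefore gives
$$\|By\|\lesssim s\|J_sy\|_1+\|Q_sy\|\le s\|y\|+2\|Q_sy\|\le3s^\theta\|y\|_\theta .$$
For $s>1$, the bound $\|B\|\le2$ suffices. This proves (4). The decomposition is the classical one behind the $K$-functional.

**Step 2: $\|g(\tau)\|_\beta\lesssim1$.** If $\gamma\le1$, this follows at once from (3) and (4).

Let $\gamma>1$ and put $\mu=\gamma-1<\beta$. Note first that
$$\|Zx\|_\mu\le\|Ax\|_\mu+\|Lx\|_\beta\lesssim1. \tag{5}$$
For $0<r\le1$, put $R=rLJ_r$. Since $rAJ_r=J_r-I$, we have
$$\|rJ_ry\|\le r\|y\|,\qquad\|rJ_ry\|_1\le2\|y\|,\qquad\|rJ_ry\|_\gamma\le2\|y\|_\mu .$$
Thus (2) and (3) give, uniformly in $r$,
$$\|Ry\|\lesssim r^{1-\alpha}\|y\|,\qquad\|Ry\|_\beta\lesssim\|y\|_\mu,\qquad\text{and hence}\quad\|Ry\|_\mu\lesssim r^{(1-\alpha)(1-\mu/\beta)}\|y\|_\mu .$$
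Fix $r$ so that $R$ has norm at most $1/2$ on both $X$ and $F_\mu$. The vector $v=(I-rA)u(\tau)$ satisfies
$$Rv=rg(\tau),\qquad(I-R)v=U_\tau(x-rZx).$$
By (4) and (5), the last vector is bounded in $F_\mu$ uniformly in $\tau$. The Neumann series for $(I-R)^{-1}$ gives $\|v\|_\mu\lesssim1$. Hence $\|g(\tau)\|_\beta=r^{-1}\|Rv\|_\beta\lesssim1$.

**Step 3: $\|g(\tau+s)-g(\tau)\|\lesssim s^{\gamma-\alpha}$.** Put $w=U_sx-x=\int_0^sU_\sigma Zx\,d\sigma$. By (3) and (4),
$$\|g(\tau+s)-g(\tau)\|=\|LU_\tau w\|\lesssim\|w\|_\alpha .$$
By (2), it suffices to prove $\|w\|_\theta\lesssim s^{\gamma-\theta}$ at the two ends of an interval containing $\alpha$.

- If $\gamma\le1$, use $[0,\gamma]$. By (4), $\|w\|_0\lesssim s^\gamma$ and $\|w\|_\gamma\lesssim1$.
- If $\gamma>1$, use $[\mu,1]$. By (4) and (5), the integral formula gives $\|w\|_\mu\lesssim s$, and $\|w\|_1\lesssim\|(U_s-I)x\|+\|(U_s-I)Zx\|\lesssim s^\mu$.

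**Conclusion.** Step 2 and (4) give $\omega\lesssim h^\beta$, and Step 3 gives $\eta\lesssim h^{\gamma-\alpha}$. Both quantities are also at most $2\sup\|g\|\lesssim1$. Hence $3\omega+\eta\lesssim h^\delta$ for every $h>0$, and Lemma 3 completes the proof. $\square$

## 4. Proof of Theorem 2

**Scaling.** We may assume $\Lambda>0$. Put $y_j=\Lambda\sqrt{2m_j}\,x_j$. Then $\Lambda^{-2}H$ becomes
$$-\Delta+\sum_{j<k}\frac{c_{jk}}{\rho_{jk}},\qquad c_{jk}=\frac{\sqrt{2m_j}\,e_{jk}}{\Lambda},\qquad\rho_{jk}=\Big|y_j-\sqrt{m_j/m_k}\;y_k\Big| .$$
Here $|\nabla\rho_{jk}|\le\sqrt2$ almost everywhere, and $\sum_j\big(\sum_{k>j}|c_{jk}|\big)^2=1/4$.

Time is multiplied by $\Lambda^2$. So it suffices to bound the error for the rescaled operators by $Cth^{1/4}$ when $\|\psi\|_{H^2}=1$. We use $\|\phi\|_{H^\ell}=\|(1-\Delta)^{\ell/2}\phi\|$. All constants in this section are absolute.

**Two inequalities.** On $\mathbb R^3$ we have
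$$\big\|\,|y|^{-1}\phi\big\|\le2\|\nabla\phi\|,\qquad\|\phi\|_\infty^2\le\frac1{4\pi}\big(\|\nabla\phi\|^2+\|\Delta\phi\|^2\big).$$
The first is Hardy's inequality. The second follows from Fourier inversion and Cauchy–Schwarz, since $\int(|\xi|^2+|\xi|^4)^{-1}d\xi=2\pi^2$.

For $0<r\le1$, let
$$f_r(\rho)=\frac1\rho-\frac1{\rho+r},\qquad\text{so that}\quad\int_{\mathbb R^3}f_r(|y|)^2\,dy=4\pi r .$$
Apply the two inequalities in the variable $y_j$, integrate over the other variables, and use Cauchy–Schwarz in $j$. Since $\sum_j\|\Delta_j\phi\|^2\le\|\Delta\phi\|^2$, we obtain
$$\sum_{j<k}|c_{jk}|\,\|\phi/\rho_{jk}\|\le\|\nabla\phi\|,\qquad\sum_{j<k}|c_{jk}|\,\|f_r(\rho_{jk})\phi\|\le r^{1/2}\|\phi\|_{H^2}. \tag{6}$$
A bound of the first type appears in [3], as does the idea of cutting the potential at distance $h^{1/2}$.

**The flows.** Let $B=-\Delta+V$ be $K$ or $H$. By (6),
$$\|V\phi\|\le\|\nabla\phi\|\le\tfrac12\|\phi\|_{H^2},\qquad|\langle\phi,V\phi\rangle|\le\tfrac12\|\phi\|_{H^1}^2 .$$
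So $B$ is self-adjoint on $H^2$ by the Kato–Rellich theorem, and $B\ge-\frac12$. Moreover, $\|(B+1)^{\ell/2}\phi\|$ is equivalent to $\|\phi\|_{H^\ell}$ for $\ell=1,2$. In particular, $u(\tau)=e^{-i\tau H}\psi$ satisfies $\|u(\tau)\|_{H^2}\lesssim1$.

For $\lambda\ge-\frac12$ we have $|e^{-is\lambda}-1|^2\le2s(\lambda+1)$. The spectral theorem gives
$$\|(e^{-isB}-I)\phi\|_{H^\ell}\lesssim s^{1/2}\|\phi\|_{H^{\ell+1}}\qquad(\ell=0,1). \tag{7}$$
For $\ell=0$ this also holds with $B=W$, because the left side is then at most $\min\{2,s\}\|\phi\|_{H^1}$.

**Conclusion.** By (6), $W$ has $K$-bound $0$. We apply Lemma 3 with $A=-iK$ and $L=-iW$. Since $\omega,\eta\le2\sup\|Wu\|\lesssim1$, we may assume $h\le1$. By (6) and (7),
$$\eta\le\sup_{\tau\ge0,\ s\le h}\|(e^{-isH}-I)u(\tau)\|_{H^1}\lesssim h^{1/2}.$$

Let $W_r$ be $W$ with each $\rho_{jk}$ replaced by $\rho_{jk}+r$. Since $|\nabla(\rho_{jk}+r)^{-1}|\le\sqrt2\,r^{-1}f_r(\rho_{jk})$, the bounds (6) give, for $u=u(\tau)$,
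$$\|(W-W_r)u\|\lesssim r^{1/2},\qquad\|W_ru\|_{H^1}\le\|W_ru\|+\|W_r\nabla u\|+\|u\nabla W_r\|\lesssim r^{-1/2}.$$
Use the trivial bound $\|e^{-isB}-I\|\le2$ on $(W-W_r)u$, and (7) on $W_ru$. This gives $\omega\lesssim r^{1/2}+h^{1/2}r^{-1/2}$. With $r=h^{1/2}$ we get $3\omega+\eta\lesssim h^{1/4}$. $\square$

## 5. A complement: the optimal exponent at fixed time

The rectangle-rule error in (1) can be cancelled by averaging over the position of the time grid. This makes Step 3 unnecessary at fixed $t$ and removes $\alpha$ from the rate. The device resembles "processing" for splitting methods [8].

**Proposition 4.** *Under the hypotheses of Theorem 1,*
$$\|S^nx-U_tx\|\lesssim(1+t)\,h^{\min\{1,\beta\}}\,\|x\|_\gamma .$$

*Proof.* Make the reductions of Section 3. The error is at most $2$, so we may assume $h\le1$. Put
$$\tilde u(\tau)=\frac1h\int_0^h\big(u(\tau+\sigma)+\sigma g(\tau+\sigma)\big)\,d\sigma .$$
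By (4) and the boundedness of $g$, we have $\|\tilde u(\tau)-u(\tau)\|\lesssim h^\beta$.

Use (1) at time $\tau+\sigma$, together with $\|(S-I)g(\tau+\sigma)\|\le2\omega$. It follows that $S\tilde u(\tau)-\tilde u(\tau+h)$ lies within $4h\omega$ of
$$\frac1h\int_0^h\Big(\sigma g(\tau+\sigma)+(h-\sigma)g(\tau+h+\sigma)-\int_0^hg(\tau+\sigma+s)\,ds\Big)d\sigma .$$
This integral is zero by Fubini's theorem. Summing over the $n$ steps and using Step 2 gives $\|S^n\tilde u(0)-\tilde u(t)\|\le4t\omega\lesssim th^\beta$. The triangle inequality finishes the proof. $\square$

The exponent cannot be improved in general. For $\beta\ge1$, matrices already show this. For $\beta<1$, we use an example of the type studied in [7].

Take $X=C(\mathbb R/\mathbb Z)$, $A=d/d\xi$ and $L=iq$, where $q(\xi)=\sum_{k\ge0}2^{-k\beta}\cos(2\pi2^k\xi)$. Here $F_\beta$ is the algebra of $\beta$-Hölder functions, and it contains $q$. So the hypotheses hold for all admissible $\alpha$ and $\gamma$. For $x\equiv1$, $t=1$ and $n=2^m$, we have $U_1x\equiv1$, whereas
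$$(S^nx)(0)=\exp\Big(\frac in\sum_{j=0}^{n-1}q(j/n)\Big)=\exp\Big(\frac{i\,n^{-\beta}}{1-2^{-\beta}}\Big).$$

## Appendix: energy-limited dynamics

Here $A$, $B$ and $G$ are self-adjoint operators on a Hilbert space, with $\inf\operatorname{spec}G=0$. The energy of $\psi$ is $\|G^{1/2}\psi\|^2$. For $E>0$ and a $G^{1/2}$-bounded operator $M$, let $\|M\|_E$ be the supremum of $\|M\psi\|$ over unit vectors of energy at most $E$. This supremum may be restricted to any core of $G^{1/2}$ [9].

Assume that, for all $E>0$ and $s\in\mathbb R$, both $e^{isA}$ and $e^{isB}$ map such vectors to vectors of energy at most
$$f_s(E)=e^{\nu|s|}(E+E_0)-E_0,\qquad\text{where }\nu,E_0\ge0.$$

Theorem 3.6 of [1] assumes further that, on a core $\mathcal D$ of $G^{1/2}$, the maps $e^{itA}e^{isB}\psi$ and $e^{itB}e^{isA}\psi$ are $C^2$ in $(t,s)$ and $M=[A,B]$ is $G^{1/2}$-bounded. It concludes that $T=(A+B)|_{\mathcal D}$ is essentially self-adjoint and that
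$$\big\|(e^{ihA}e^{ihB})^n-e^{it\overline T}\big\|_E\le\frac{t^2}{2n}\,\|M\|_{f_{2t}(E)}. \tag{8}$$

That statement needs an extra hypothesis. On $L^2(\mathbb R)$, take $G=0$, $A=-i\,d/d\xi$, $B=\mathbf 1_{\{\xi>0\}}$ and $\mathcal D=C_c^\infty(\mathbb R\setminus\{0\})$. All the assumptions hold with $M=0$, yet $e^{itA}e^{itB}\ne e^{it(A+B)}$ for $t>0$.

It is enough to add invariance of $\mathcal D$. The other hypotheses below follow from those of [1], and the proof avoids the dissipative extensions used there.

**Proposition 5.** *Let $\mathcal D\subseteq D(A)\cap D(B)$ be a core of $G^{1/2}$ that is invariant under both groups. Let $M$ be $G^{1/2}$-bounded. Suppose that, for $\phi,\psi\in\mathcal D$, the map $s\mapsto Be^{isA}\psi$ is continuous and*
$$\langle A\phi,B\psi\rangle-\langle B\phi,A\psi\rangle=\langle\phi,M\psi\rangle .$$
*Then $T$ is essentially self-adjoint and (8) holds.*

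*Proof.* Inner products are linear in the second argument. Let $\psi\in\mathcal D$ be a unit vector of energy at most $E$. For $\phi\in\mathcal D$,
$$\frac d{ds}\langle e^{isA}\phi,Be^{isA}\psi\rangle=-i\langle e^{isA}\phi,Me^{isA}\psi\rangle .$$
Hence $\|[B,e^{isA}]\psi\|\le s\|M\|_{f_s(E)}$ for $s\ge0$.

Put $\kappa=\|M\|_{f_{2t}(E)}$, and define a continuous path in $\mathcal D$ by
$$v(jh+s)=e^{isA}e^{isB}(e^{ihA}e^{ihB})^j\psi\qquad(0\le s\le h,\ 0\le j<n).$$
On each step, $v'=iTv+b$, where $b=-i[B,e^{isA}]e^{isB}(e^{ihA}e^{ihB})^j\psi$. Since $f_s\circ f_{s'}=f_{s+s'}$ for $s,s'\ge0$, we have $\|b\|\le s\kappa$. Thus $\int_0^t\|b\|\le\kappa t^2/(2n)$.

For essential self-adjointness we adapt Nelson's invariant-domain argument. If $T^*\phi=i\phi$, then $\frac d{d\tau}\big(e^{-\tau}\langle\phi,v(\tau)\rangle\big)=e^{-\tau}\langle\phi,b(\tau)\rangle$. Therefore
$$|\langle\phi,\psi\rangle|\le\|\phi\|\big(e^{-t}+\kappa t^2/(2n)\big).$$
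Letting $n\to\infty$ and then $t\to\infty$ shows that $\phi\perp\mathcal D$, so $\phi=0$. Replacing $(A,B)$ by $(-A,-B)$ handles $T^*\phi=-i\phi$. So $\overline T$ is self-adjoint.

Finally, integrating $\frac d{d\tau}\big(e^{i(t-\tau)\overline T}v(\tau)\big)=e^{i(t-\tau)\overline T}b(\tau)$ over $[0,t]$ gives (8). $\square$

## References

1. S. Becker, N. Galke, L. van Luijk, R. Salzmann, *Convergence rates for the Trotter splitting for unbounded operators*, arXiv:2407.04045.
2. D. Burgarth, P. Facchi, A. Hahn, M. Johnsson, K. Yuasa, *Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry*, Phys. Rev. Research 6 (2024), 043155.
3. D. Fang, X. Wu, A. Soffer, *On the Trotter error in many-body quantum dynamics with Coulomb potentials*, arXiv:2507.22707.
4. D. Fang, X. Wu, *Trotterization with many-body Coulomb interactions: convergence for general initial conditions and state-dependent improvements*, arXiv:2604.07704.
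5. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
6. T. Jahnke, C. Lubich, *Error bounds for exponential operator splittings*, BIT 40 (2000), 735–744.
7. H. Neidhardt, A. Stephan, V. A. Zagrebnov, *Remarks on the operator-norm convergence of the Trotter product formula*, Integral Equations Operator Theory 90 (2018), 15.
8. S. Blanes, F. Casas, A. Murua, *Splitting methods for differential equations*, Acta Numerica 33 (2024), 1–161.
9. L. van Luijk, *Energy-limited quantum dynamics*, Comm. Math. Phys. 406 (2025), 120.
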